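\documentclass[reqno]{amsart}
\usepackage{amssymb,a4wide,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand\R{\mathbb{R}}
\newcommand\Z{\mathbb{Z}}
\newcommand\F{\mathbb{F}}
\newcommand\bfa{\mathbf{a}}
\newcommand\bfc{\mathbf{c}}
\newcommand\bfd{\mathbf{d}}
\newcommand\bfm{\mathbf{m}}
\newcommand\bfx{\mathbf{x}}
\newcommand\one{\mathbf{1}}
\newcommand\cF{\mathcal{F}}
\newcommand\ADE{\mathsf{ADE}}
\newcommand\BCFG{\mathsf{BCFG}}

\title{Lagrangian fillings of type $\ADE$ from unitary friezes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Legendrian link, Lagrangian filling, cluster algebra, frieze}

\begin{document}

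\begin{abstract}
We give a short proof of the theorem of An, Bae and Lee that a Legendrian link of type $\ADE$ has at least as many exact embedded Lagrangian fillings as its cluster pattern has seeds. A seed gives a polygon in $\Z^3$, cutting ears off the polygon gives a filling, and reducing the polygon modulo primes tells the fillings apart. The argument also yields symmetric fillings for type $\BCFG$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Background}
The Legendrian $(2,n)$ torus link has at least a Catalan number of exact Lagrangian fillings \cite{EHK,Pan,STWZ,TZ}, and this number counts the seeds of a cluster pattern of type $\mathsf A_{n-1}$. Casals conjectured that fillings and seeds are equinumerous for every link of type $\ADE$ \cite{Cas}; see \cite{Cas26} for a recent account. The lower bound is known from the following works.
\begin{enumerate}
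\item An, Bae and Lee \cite{ABL,ABL2} proved it in all types, using the $N$-graphs of Casals and Zaslow \cite{CZ} and a Legendrian version of the Coxeter mutation.
\item Hughes \cite{Hug} proved it in type $\mathsf D$, also with $N$-graphs.
\item Casals and Gao \cite{CG24} realized every seed for every positive braid, using Lagrangian disk surgeries controlled by a quiver with potential.
\end{enumerate}
Each of these proofs equips a filling with a system of cycles and realizes mutations by surgeries along them. One must then check that the cycles survive the surgeries, and that their microlocal invariants obey the mutation rule. The proof below uses no cycles, surgeries or $N$-graph moves, and it does not need a cluster structure on a moduli space.

\subsection{The results}
For a triple $\bfa=(a_1,a_2,a_3)$ of positive integers, let $\lambda(\bfa)\subset\mathbb S^3$ be the satellite of the braid
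\[
\beta(\bfa)=\sigma_2\sigma_1^{a_1+1}\,\sigma_2\sigma_1^{a_2+1}\,\sigma_2\sigma_1^{a_3+1}
\]
around the standard Legendrian unknot. Its diagram is the tripod whose three legs have $a_1,a_2,a_3$ vertices, the center being counted in each leg. This is a Dynkin diagram exactly when $\sum 1/a_j>1$. The \emph{links of type $\ADE$} are these $\lambda(\bfa)$, together with the satellites $\lambda(\mathsf A_n)$ of the two-strand braids $\sigma_1^{n+3}$.

\begin{theorem}[Theorem~\ref{thm:ADE}]\label{thm:intro}
The number of distinct exact embedded Lagrangian fillings of a Legendrian link of type $\ADE$ is at least the number of seeds of that type.
\end{theorem}

Here is the idea. Setting the variables of a cluster equal to $1$ produces a frieze of positive integers, and different clusters produce different friezes. We represent the frieze by a polygon $P$ in $\Z^3$. After some steps of a Coxeter map, which is given by cross products, one vertex of $P$ is the sum of its two neighbors. We delete that vertex and repeat. The record of these steps is a $3$-graph, hence a filling. Now run the same steps on another positive polygon. They can be performed modulo every prime only if certain positive integers have no prime factor, that is, equal $1$. This forces the second polygon to have the same frieze as $P$. So the filling remembers the cluster.

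The two other theorems of \cite{ABL} have short proofs along the same lines.

\begin{theorem}[Theorems~\ref{thm:infinite} and~\ref{thm:BCFG}]
If $\sum 1/a_j\le1$, then $\lambda(\bfa)$ has infinitely many distinct fillings. For each folding of an $\ADE$ diagram to type $\BCFG$, the number of distinct fillings given by symmetric $3$-graphs is at least the number of folded seeds.
\end{theorem}

We count fillings only. The systems of cycles constructed in \cite{ABL,Hug,CG24} are not recovered, and so our symmetry condition in type $\BCFG$ concerns the graph alone.

Several ingredients are borrowed. The annulus in Lemma~\ref{lem:padding} is the Coxeter padding of \cite{ABL}, and the plan of applying the Coxeter map and then lowering the rank is also theirs. Cutting ears is the method of Conway and Coxeter \cite{CC}. The parametrization of clusters by unitary friezes is due to Gunawan and Schiffler \cite{GS}, and polygons in $\Z^3$ model other friezes in \cite{MOT}. The invariant of \S\ref{sec:flags} comes from \cite{STWZ,TZ,CZ}, and the last two of these also use finite fields. What is new, to our knowledge, is the cross-product model of \S\ref{sec:polygons} and the recognition of a filling by a single integral point. The outside results on which Theorem~\ref{thm:intro} rests are stated as Theorems~\ref{thm:sheaves} and~\ref{thm:cluster}. No statement of \cite{ABL} is used.

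\section{Legendrians and $3$-graphs}

This section contains standard material, in the form we need.

\subsection{Geometric setup}\label{sec:setup}
Complete the ball to $\R^4=T^*\R^2$ with its radial Liouville form, and use polar coordinates $(\rho,\theta)$ on $\R^2$. For each cyclic word $\beta$ in $\sigma_1,\sigma_2$, fix a front in $\mathbb S^1\times\R$ with crossings $\beta$, viewed as a three-valued function $F_\beta(\theta)$. The graph of $d(\rho^2F_\beta)$ is a Lagrangian cone, and its link in $\mathbb S^3$ is the satellite $\lambda(\beta)$.

A \emph{filling} of $\lambda(\beta)$ is a properly embedded exact Lagrangian surface that agrees with this cone outside a compact set. Two fillings are \emph{distinct} if no compactly supported isotopy through fillings joins them. In the ball this is exact Lagrangian isotopy relative to the boundary. Distinct fillings are in particular not related by a compactly supported Hamiltonian isotopy.

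The links $\lambda(\mathsf A_n)$ and $\lambda(1,1,n)$ are the rainbow closures of $\sigma_1^{n+1}$ and $\sigma_2\sigma_1^{n+1}$, because $\sigma_1^2$ and $\sigma_2\sigma_1^2\sigma_2\sigma_1^2$ are the full twists on two and three strands. These closures differ by a Legendrian Reidemeister~I move, so they have the same number of fillings. It is therefore enough to treat the links $\lambda(\bfa)$.

\subsection{Radial $3$-graphs}
A \emph{$3$-graph} \cite{CZ} is a graph in $\R^2$ with edges of colors $1$ and $2$. Each vertex is either trivalent with one color, or a \emph{hexagonal point} with six edges of alternating colors. The graph describes the front of a Legendrian surface in $J^1\R^2$. This front has three sheets, and the $i$-th and $(i+1)$-st sheets from the bottom cross over the edges of color $i$. A hexagonal point is a triple point. Near a trivalent vertex two sheets differ by $\pm\operatorname{Re}w^{3/2}$, where $w$ is a local complex coordinate.

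\begin{definition}
A $3$-graph $G$ is \emph{radial with boundary $\beta$} if the origin is a hexagonal point, the edges are transverse to the circles $\rho=\mathrm{const}$, and the cyclic word read on these circles passes from $(\sigma_1\sigma_2)^3$ to $\beta$, as $\rho$ increases, by finitely many moves
\[
\sigma_1\sigma_2\sigma_1\leftrightarrow\sigma_2\sigma_1\sigma_2
\qquad\text{and}\qquad
\sigma_i\to\sigma_i^2 .
\]
For large $\rho$ the edges are the rays through the crossings of $F_\beta$.
\end{definition}

Such graphs are a form of Demazure weaves, which are known to have no Reeb chords \cite[\S5]{CLSW}. We include a proof by the usual rescaling argument; compare \cite{Cha}.

\begin{lemma}\label{lem:filling}
A radial $3$-graph $G$ with boundary $\beta$ gives a filling $L(G)$ of $\lambda(\beta)$.
\end{lemma}

\begin{proof}
Choose a front $z=\rho F(\rho,\theta)$ for $G$ that consists of three planes for $\rho\le\rho_0$ and has $F=F_\beta$ for $\rho\ge\rho_1$. At a trivalent vertex $(\rho_*,\theta_*)$, use the model above for $F$ with $w=(\rho-\rho_*)+i(\theta-\theta_*)$. Let $h$ be the difference of two local sheets of $F$. Away from the trivalent vertices, $h$ and $\partial_\theta h$ have no common zero, since the edges are transverse to the circles.

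Take $g(\rho)$ with $g'>0$, equal to $\rho$ near $0$ and to $\rho^2$ near $\infty$, and with $g'/g$ large on $[\rho_0,\rho_1]$. Let $L(G)$ be the Lagrangian projection of the Legendrian with front $gF$. It is exact, immersed, and has the right end. It has no double point over the origin, and a double point elsewhere is a solution of
\[
\partial_\theta h=0,\qquad g'h+g\,\partial_\rho h=0 .
\]
There is none with $\rho\notin[\rho_0,\rho_1]$, where $\partial_\rho h=0$. For $h=\pm\operatorname{Re}w^{3/2}$, the first equation forces $w$ to be real and positive, and there $h$ and $\partial_\rho h$ are nonzero and of the same sign. In all remaining cases, compactness bounds $|h|$ from below on $\{\partial_\theta h=0\}$ and bounds $|\partial_\rho h|$ from above. So there is no solution once $g'/g$ is large enough.
\end{proof}

\subsection{Flags}\label{sec:flags}
Let $\Bbbk$ be a field. A \emph{flag} is a pair $(u,\ell)$ of a point and a line through it in $\mathbb P^2(\Bbbk)$. We represent both by vectors, so that $u\cdot\ell=0$. A \emph{labeling} of $G$ puts a flag on every face, subject to this rule:
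\begin{quote}
across an edge of color $1$ the point changes and the line does not;\\
across an edge of color $2$ the line changes and the point does not.
\end{quote}
A \emph{configuration on $\beta$} puts flags on the arcs between the letters of $\beta$, subject to the same rule. Let $U(G;\Bbbk)$ be the set of configurations on the boundary that extend to labelings of $G$.

Let $\bar G$ be $G$ with its colors exchanged. Its labelings come from those of $G$ by the swap $(u,\ell)\mapsto(\ell,u)$.

Suppose four consecutive faces at a hexagonal point, separated by the colors $1,2,1$, carry the flags $(s,\ell),(t,\ell),(t,\ell'),(u,\ell')$. Then $s\notin\ell'$ and $u\notin\ell$, so the other two faces can be labeled in exactly one way, namely by
\begin{equation}\label{eq:hex}
(s,\,s\times u)\quad\text{and}\quad(u,\,s\times u).
\end{equation}
The same holds with the colors exchanged. Hence an annulus made of braid moves induces a bijection between the configurations on its two boundary circles.

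\begin{theorem}\label{thm:sheaves}
For a Legendrian surface $\Lambda\subset J^1\R^2$, consider the sheaves of $\Bbbk$-vector spaces on $\R^2\times\R$ that have singular support in $\Lambda$, have microlocal rank one, and vanish for $z\ll0$.
\begin{enumerate}
\item \textup{\cite[Theorem~5.3]{CZ}} If $\Lambda$ is described by a $3$-graph, these sheaves up to isomorphism are its labelings up to $\mathrm{GL}_3(\Bbbk)$. The flag on a face is formed by the stalks above that face.
\item \textup{\cite[\S3]{GKS}} A compactly supported Legendrian isotopy from $\Lambda$ to $\Lambda'$ carries each such sheaf for $\Lambda$ to one for $\Lambda'$, without changing it outside a compact set.
\end{enumerate}
\end{theorem}

\begin{lemma}\label{lem:invariance}
Let $G,G'$ be radial with boundary $\beta$. If $U(G;\Bbbk)\ne U(G';\Bbbk)$ for some field $\Bbbk$, then $L(G)$ and $L(G')$ are distinct.
\end{lemma}

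\begin{proof}
An isotopy of fillings $L_t$ from $L(G)$ to $L(G')$ lifts to an isotopy of embedded Legendrians in $J^1\R^2$. On each end of $L_t$ the front is $\rho^2F_\beta+c(t)$, where $c(t)$ depends on the end. Normalize the lift so that $c=0$ on one end of each component. Then all the constants vanish at $t=0,1$.

Cut these constants off over $R\le\rho\le2R$. Where two sheets of $\rho^2F_\beta$ have the same $\theta$-derivative, their heights differ by at least a fixed multiple of $\rho^2$. So for large $R$ the Legendrians stay embedded, and the isotopy now has compact support. Theorem~\ref{thm:sheaves} gives $U(G;\Bbbk)=U(G';\Bbbk)$.
\end{proof}

\section{Cluster algebras and friezes}

\subsection{Tripod quivers}
Index the legs by $j\in\Z/3\Z$. The quiver $Q(\bfa)$ has arrows
\[
(j,1)\to(j,2)\to\dots\to(j,a_j),
\]
where the three vertices $(j,a_j)$ are identified to the center $\circ$. We work in its cluster algebra without coefficients \cite{FZ1}, with initial cluster $\bfx=(x_{j,k})$, and we put $x_{j,0}=1$.

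Mutate along each leg from the outer end inward, and finally at the center. Every step is at a source, and the quiver returns to $Q(\bfa)$. The new cluster $\tau\bfx=(x'_{j,k})$ is given by
\begin{equation}\label{eq:tau}
x_{j,k}\,x'_{j,k}=1+x_{j,k+1}\,x'_{j,k-1}\quad(1\le k<a_j),
\qquad
x_\circ\,x'_\circ=1+\prod_j x'_{j,a_j-1},
\end{equation}
with $x'_{j,0}=1$. These equations define a bijection $\tau$ of the set of positive real vectors, the \emph{Coxeter map}.

\begin{theorem}\label{thm:cluster}
Suppose that $Q(\bfa)$ is a Dynkin quiver.
\begin{enumerate}
\item \textup{\cite{FZ1,LS}} Each cluster variable is a Laurent polynomial with nonnegative integer coefficients in each cluster.
\item \textup{\cite[Theorems~1.4, 1.12, 1.13]{FZ2}, \cite{CFZ}} There are finitely many seeds, and each is determined by its cluster. The seeds containing a given cluster variable span a connected subgraph of the exchange graph.
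\item \textup{\cite[\S11]{FZ4}, \cite[\S2.2]{Kel}} Each cluster variable is an entry of $\tau^r\bfx$ for some $r\in\Z$.
\end{enumerate}
\end{theorem}

Part (3) is often stated for the bipartite belt. To compare, give $(\tau^r\bfx)_i$ the time $2r-d$, where $d$ is the distance from the vertex $i$ to the center. Then \eqref{eq:tau} becomes the recurrence of the belt.

\subsection{Unitary vectors}
In this subsection $Q(\bfa)$ is Dynkin. For a cluster $\bfc$, let $f_\bfc$ denote evaluation at $\bfc=(1,\dots,1)$. By Theorem~\ref{thm:cluster}(1), it sends cluster variables to positive integers.

\begin{lemma}[{\cite[\S2.4]{GS}}]\label{lem:ones}
A cluster variable $z$ with $f_\bfc(z)=1$ belongs to $\bfc$.
\end{lemma}

\begin{proof}
By positivity, $z=\prod_{y\in\bfc}y^{e_y}$ with $e_y\in\Z$. If $\bfc'$ is the mutation of $\bfc$ at $y$, then $f_{\bfc'}(z)=2^{e_y}$ is an integer, so $e_y\ge0$. Now choose a cluster $\bfd$ containing $z$. Every $y$ with $e_y>0$ has $f_\bfd(y)=1$, so by the same argument it is a nonconstant monomial in $\bfd$ with nonnegative exponents. A product of such monomials equals the single variable $z$ only if there is one factor and it is $z$.
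\end{proof}

Call the vectors $f_\bfc(\bfx)$ \emph{unitary}. Equivalently, a positive vector $\bfm$ is unitary if some sequence of mutations turns the numerical seed $(\bfm,Q(\bfa))$ into one whose entries are all $1$. In particular $\tau$ permutes the finite set of unitary vectors, so each of them is $\tau$-periodic.

The vector $f_\bfc(\bfx)$ determines $f_\bfc$, and hence determines $\bfc$ by Lemma~\ref{lem:ones}. Thus
\begin{equation}\label{eq:count}
\#\{\text{unitary vectors}\}=\#\{\text{seeds}\}.
\end{equation}

\begin{example}\label{ex:small}
For $\bfa=(1,1,1)$ the unitary vectors are $(1)$ and $(2)$, and $\tau$ exchanges them. For $\bfa=(2,1,1)$ they form one orbit, $(1,1)\mapsto(2,3)\mapsto(2,1)\mapsto(1,2)\mapsto(3,2)$.
\end{example}

A \emph{leaf} is a vertex $(j,1)$ with $a_j\ge2$. Deleting it leaves a tripod $Q(\bfa^-)$ in which $a_j$ is lowered by one. We write $\bfm^-$ for a vector $\bfm$ with that entry deleted.

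\begin{lemma}\label{lem:reduce}
Let $\bfm$ be unitary and $\bfa\ne(1,1,1)$.
\begin{enumerate}
\item For some $r\ge0$, the vector $\tau^r\bfm$ has the entry $1$ at a leaf.
\item If $\bfm$ has the entry $1$ at a leaf, then $\bfm^-$ is unitary for $Q(\bfa^-)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $\bfm=f_\bfc(\bfx)$.

(1) Suppose not. Fix a leg with $a_j\ge2$ and put $m_k(r)=(\tau^r\bfm)_{j,k}$. By periodicity, $m_1(r)>m_0(r)=1$ for all $r\in\Z$. If $1\le k<a_j$ and $m_k(r)>m_{k-1}(r)$ for all $r$, then $m_k(r)\ge2$, and \eqref{eq:tau} gives
\[
m_{k+1}(r)\,m_{k-1}(r+1)=m_k(r)\,m_k(r+1)-1>m_k(r)\,m_{k-1}(r+1).
\]
By induction the entries increase strictly along the leg, up to and including the center. So no entry of any $\tau^r\bfm$ equals $1$. By Theorem~\ref{thm:cluster}(3), no cluster variable has value $1$ under $f_\bfc$, which is false for the variables in $\bfc$.

(2) By Lemma~\ref{lem:ones}, the initial variable at this leaf belongs to $\bfc$. By Theorem~\ref{thm:cluster}(2), we can reach $\bfc$ from $\bfx$ without mutating at the leaf. A vertex that is never mutated and carries the value $1$ has no effect on the exchange relations. So the same mutations of $Q(\bfa^-)$ turn $\bfm^-$ into $(1,\dots,1)$.
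\end{proof}

\section{Polygons and seeds}\label{sec:polygons}

Here $\bfa$ is arbitrary. We use the identity
\begin{equation}\label{eq:cross}
(s\times t)\times(t\times u)=\det(s,t,u)\,t .
\end{equation}

\begin{definition}
A \emph{polygon} $P$ of type $\bfa$ consists of vectors $\ell_j$ and $u_{j,0},\dots,u_{j,a_j+1}$ in $\Z^3$, for $j\in\Z/3\Z$, such that
\[
u_{j,k}\times u_{j,k+1}=\ell_j\quad(0\le k\le a_j),\qquad
u_{j,a_j+1}=u_{j+1,0},\qquad
\ell_j\cdot u_{j+1,1}=1 .
\]
\end{definition}

Projectively, $P$ is a triangle with sides $\ell_j$ and with $a_j$ extra points on the $j$-th side. When $j$ is fixed, we abbreviate
\[
a=a_j,\qquad u_k=u_{j,k},\qquad v_k=u_{j+1,k},\qquad w_k=u_{j+2,k},\qquad [k,l]=\det(u_k,u_l,v_1).
\]
Since each $u_k$ is orthogonal to $\ell_j$ and $\ell_j\cdot v_1=1$, we have $u_k\times u_l=[k,l]\,\ell_j$. The \emph{coordinates} of $P$ are the integers
\[
x_{j,k}(P)=[0,k+1]\qquad(1\le k\le a_j).
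\]
By \eqref{eq:cross}, $\ell_j\times\ell_{j+1}=(u_a\times v_0)\times(v_0\times v_1)=v_0$. Applying \eqref{eq:cross} again gives
\[
u_0\times u_{a+1}=(\ell_{j-1}\times\ell_j)\times(\ell_j\times\ell_{j+1})=\det(\ell_1,\ell_2,\ell_3)\,\ell_j .
\]
Hence $x_{j,a_j}(P)=\det(\ell_1,\ell_2,\ell_3)$ for all three $j$, and the coordinates form a vector $\bfx(P)$ indexed by the vertices of $Q(\bfa)$. We call $P$ \emph{positive} if all its coordinates are positive.

Let $p$ be a prime. The defining equations show that, modulo $p$, all the vectors are nonzero, consecutive points are different, and $\ell_j$ and $\ell_{j+1}$ are different lines. So the flags $(u_{j,k},\ell_j)$, for $0\le k\le a_j+1$, form a configuration $\cF_p(P)$ on $\beta(\bfa)$ over $\F_p$. The $j$-th side occupies the arcs that border the letters of the block $\sigma_1^{a_j+1}$.

\begin{lemma}[Coxeter map]\label{lem:tau}
The vectors
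\[
\ell'_j=v_1,\qquad u'_k=u_{k+1}\times v_1\quad(0\le k\le a),\qquad u'_{a+1}=v_1\times w_1
\]
form a polygon $\tau P$. If $P$ is positive, then so is $\tau P$, and $\bfx(\tau P)=\tau\,\bfx(P)$.
\end{lemma}

\begin{proof}
By definition $u'_{a+1}=v'_0$. By \eqref{eq:cross},
\[
u'_k\times u'_l=[k+1,l+1]\,v_1\quad(k,l\le a),\qquad
u'_a\times u'_{a+1}=\det(v_0,v_1,w_1)\,v_1=v_1 .
\]
Also $\ell'_j\cdot v'_1=\det(v_1,v_2,w_1)=1$. So $\tau P$ is a polygon, and its coordinates are
\[
x'_{j,k}=[1,k+2]\quad(k<a),\qquad x'_\circ=\det(u_{1,1},u_{2,1},u_{3,1}).
\]
The first equation in \eqref{eq:tau} is the Pl\"ucker relation
\[
[0,k+1]\,[1,k+2]=[0,1]\,[k+1,k+2]+[0,k+2]\,[1,k+1].
\]
For the second, $x_\circ x'_\circ$ is the determinant of the matrix $(\ell_i\cdot u_{j,1})_{i,j}$, whose entries are
\[
\ell_j\cdot u_{j,1}=0,\qquad \ell_j\cdot u_{j+1,1}=1,\qquad
\ell_{j+1}\cdot u_{j,1}=[1,a+1]=x'_{j,a-1}.
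\]
This determinant is $1+\prod_jx'_{j,a_j-1}$. Positivity now follows from \eqref{eq:tau}.
\end{proof}

\begin{lemma}[Ears]\label{lem:ear}
Let $(j,1)$ be a leaf. Deleting $u_{j,1}$ gives a bijection $P\mapsto P^-$ from the polygons of type $\bfa$ with $x_{j,1}(P)=1$ to the polygons of type $\bfa^-$, and $\bfx(P^-)=\bfx(P)^-$.
\end{lemma}

\begin{proof}
If $u_0\times u_2=\ell_j$, then $u_0+u_2-u_1$ has zero cross product with both $u_0$ and $u_1$, so $u_1=u_0+u_2$. Given this relation and $\ell_{j-1}\cdot u_0=0$, the conditions
\[
u_0\times u_1=u_1\times u_2=\ell_j,\qquad \ell_{j-1}\cdot u_1=1
\]
are equivalent to $u_0\times u_2=\ell_j$ and $\ell_{j-1}\cdot u_2=1$. So the inverse map inserts the sum of the two neighbors. The other coordinates are unchanged, as $u_{j,0}$ and $\ell_j$ are.
\end{proof}

\section{Lagrangian fillings of type $\ADE$}

\subsection{The main theorem}

\begin{theorem}\label{thm:ADE}
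Let $\lambda$ be $\lambda(\mathsf A_n)$, or $\lambda(\bfa)$ with $Q(\bfa)$ Dynkin. Then $\lambda$ has at least as many distinct fillings as the cluster pattern of its type has seeds.
\end{theorem}

Let $G$ be a radial $3$-graph with boundary $\beta(\bfa)$. A polygon $P$ of type $\bfa$ \emph{extends over} $G$ if $\cF_p(P)\in U(G;\F_p)$ for every prime $p$. We say that $G$ \emph{detects} a positive vector $\bfm$ if, for every positive polygon $P$ of type $\bfa$,
\[
P\text{ extends over }G\iff\bfx(P)=\bfm .
\]

\begin{proposition}\label{prop:detect}
If $Q(\bfa)$ is Dynkin, then every unitary vector $\bfm$ is the coordinate vector of a polygon $P_\bfm$ and is detected by a radial $3$-graph $G_\bfm$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:ADE}]
By \S\ref{sec:setup} we may assume $\lambda=\lambda(\bfa)$. If $\bfm\ne\bfm'$ are unitary, then $P_\bfm$ extends over $G_\bfm$ but not over $G_{\bfm'}$. So $U(G_\bfm;\F_p)\ne U(G_{\bfm'};\F_p)$ for some prime $p$. By Lemmas~\ref{lem:filling} and~\ref{lem:invariance}, the $L(G_\bfm)$ are pairwise distinct fillings, and \eqref{eq:count} counts them.
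\end{proof}

\subsection{Construction of the $3$-graphs}
We need a starting graph and two operations. The next three lemmas do not assume that $Q(\bfa)$ is Dynkin.

\begin{lemma}\label{lem:base}
For $\bfa=(1,1,1)$, the vector $(1)$ is the coordinate vector of a polygon and is detected by a radial $3$-graph.
\end{lemma}

\begin{proof}
For the polygon, take $u_{j,0}=e_j$, $u_{j,1}=e_j+e_{j+1}$ and $\ell_j=e_{j+2}$. For the graph, take a hexagonal point and split each of its three edges of color $1$ at a trivalent vertex. All faces are unbounded. So $\cF_p(P)$ extends if and only if the rule holds across the three bounded edges, that is, $u_{j,0}\times u_{j,2}=x_\circ\ell_j$ is nonzero modulo $p$. A positive integer $x_\circ$ is nonzero modulo every prime if and only if $x_\circ=1$.
\end{proof}

\begin{lemma}\label{lem:split}
Suppose $\bfm$ has the entry $1$ at a leaf $(j,1)$, and $G$ detects $\bfm^-$. Let $G^+$ be obtained from $G$ by splitting the first unbounded edge of the $j$-th block at a trivalent vertex. Then $G^+$ detects $\bfm$.
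\end{lemma}

\begin{proof}
The new face carries the flag $(u_{j,1},\ell_j)$, and the faces on its two sides meet along the edge below the new vertex. So if a positive polygon $P$ extends over $G^+$, then $u_{j,0}\times u_{j,2}=x_{j,1}\ell_j$ is nonzero modulo every prime, and $x_{j,1}(P)=1$. When $x_{j,1}(P)=1$, the polygon $P$ extends over $G^+$ if and only if $P^-$ extends over $G$. By Lemma~\ref{lem:ear}, the latter means $\bfx(P)^-=\bfm^-$.
\end{proof}

Cut the cyclic word $\beta(\bfa)$ after the first letter of each block. This gives three segments $\sigma_1^{a_j}\sigma_2\sigma_1$. Rewrite each of them by $a_j$ braid moves, working from right to left:
\begin{equation}\label{eq:padding}
\sigma_1^{a_j}\sigma_2\sigma_1\ \longrightarrow\ \sigma_2\sigma_1\sigma_2^{a_j}.
\end{equation}
The result is the cyclic word $\prod_j\sigma_1\sigma_2^{a_j+1}$, which is $\beta(\bfa)$ with its colors exchanged. Drawn from the outside in, these moves form an annulus $C$. If $G$ is radial with boundary $\beta(\bfa)$, then so is the graph $C\bar G$ obtained by placing $C$ around $\bar G$, with matching indices $j$.

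\begin{lemma}\label{lem:padding}
If $G$ detects $\tau\bfm$, then $C\bar G$ detects $\bfm$.
\end{lemma}

\begin{proof}
We carry $\cF_p(P)$ inward through $C$, in the notation of Lemma~\ref{lem:tau}. As $\ell_{j+1}=u'_a$, the flags along the $j$-th segment are
\[
(u_1,\ell_j),\ \dots,\ (u_{a+1},\ell_j),\ (u_{a+1},u'_a),\ (v_1,u'_a).
\]
By \eqref{eq:hex}, the braid moves make the following replacements, for $k=a,a-1,\dots,1$:
\[
(u_k,\ell_j),\,(u_{k+1},\ell_j),\,(u_{k+1},u'_k),\,(v_1,u'_k)
\ \longmapsto\
(u_k,\ell_j),\,(u_k,u'_{k-1}),\,(v_1,u'_{k-1}),\,(v_1,u'_k).
\]
At the end, the block $\sigma_2^{a+1}$ carries $(v_1,u'_0),\dots,(v_1,u'_a)$, followed by the second flag of the next segment, which is $(v_1,v'_0)=(v_1,u'_{a+1})$. Since $v_1=\ell'_j$, the inner configuration is $\cF_p(\tau P)$ with points and lines swapped.

Thus $P$ extends over $C\bar G$ if and only if $\tau P$ extends over $G$. For positive $P$, Lemma~\ref{lem:tau} shows that this means $\tau\,\bfx(P)=\tau\bfm$, that is, $\bfx(P)=\bfm$.
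\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:detect}]
First, if the proposition holds for $\tau\bfm$, then it holds for $\bfm$. The graph is given by Lemma~\ref{lem:padding}. The polygon is $\tau^{N-1}P_{\tau\bfm}$, where $N\ge1$ is a period of $\bfm$.

Now use induction on $a_1+a_2+a_3$. The case $\bfa=(1,1,1)$ follows from Lemma~\ref{lem:base} and Example~\ref{ex:small}. Otherwise, by Lemma~\ref{lem:reduce}(1) and the first paragraph, we may assume that $\bfm$ has the entry $1$ at a leaf. Then $\bfm^-$ is unitary by Lemma~\ref{lem:reduce}(2), so the proposition holds for it. Lemma~\ref{lem:ear} provides $P_\bfm$, and Lemma~\ref{lem:split} provides $G_\bfm$.
\end{proof}

This completes the proof of Theorem~\ref{thm:ADE}.

\subsection{Infinite type}
Links with infinitely many fillings were first found in \cite{CG22}. The following case is Theorem~1.1 of \cite{ABL}; see also \cite{GSW}. The averaging at the end of the proof follows an idea of \cite{ARS}.

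\begin{theorem}\label{thm:infinite}
If $\sum1/a_j\le1$, then $\lambda(\bfa)$ has infinitely many distinct fillings.
\end{theorem}

\begin{proof}
Lemmas~\ref{lem:ear}, \ref{lem:base} and~\ref{lem:split} give a polygon $P$ with $\bfx(P)=\one=(1,\dots,1)$ and a graph $G_0$ detecting $\one$. Put $G_{r+1}=C\bar G_r$, so that $G_r$ detects $\tau^{-r}\one$. Suppose $L(G_r)$ and $L(G_{r+d})$ are not distinct for some $d\ge1$. Since $C$ induces a bijection on configurations, Lemma~\ref{lem:invariance} gives $U(G_0;\F_p)=U(G_d;\F_p)$ for all $p$. So $P$ extends over $G_d$, and $\tau^d\one=\one$.

For each vertex $i$, let $s_i=\sum_{t=0}^{d-1}\log x_i(\tau^tP)\ge0$. Taking logarithms in \eqref{eq:tau} and summing over a period shows that $2s_i$ exceeds the sum of $s_{i'}$ over the neighbors $i'$ of $i$. Pairing with a Perron--Frobenius eigenvector, we see that the adjacency matrix of the tripod has spectral radius less than $2$. So the tripod is a Dynkin diagram, a contradiction.
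\end{proof}

\section{Symmetric fillings of type $\BCFG$}

Let a group $H$ permute the legs as in one of the following cases. In the first three, $H$ exchanges the second and third legs. In the last, it permutes the legs cyclically.
\[
\begin{array}{c|cccc}
\bfa&(1,n,n)&(n-1,2,2)&(2,3,3)&(2,2,2)\\ \hline
\text{folding}&\mathsf A_{2n-1}\to\mathsf B_n&\mathsf D_{n+1}\to\mathsf C_n&\mathsf E_6\to\mathsf F_4&\mathsf D_4\to\mathsf G_2\\
\text{folded seeds}&\binom{2n}{n}&\binom{2n}{n}&105&8
\end{array}
\]
Place the three letters $\sigma_2$ of $\beta(\bfa)$ on three equally spaced rays. Call a $3$-graph \emph{$H$-symmetric} if it meets the three rays in the same pattern, has no vertex on them except the origin, and has rotated copies of one picture in any two sectors that $H$ permutes. This is the condition that \cite{ABL} imposes on the underlying graph of an admissible pair.

\begin{theorem}\label{thm:BCFG}
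In each case, the number of distinct fillings of $\lambda(\bfa)$ given by $H$-symmetric $3$-graphs is at least the number of folded seeds.
\end{theorem}

\begin{proof}
Every folded seed is the image of a seed of $Q(\bfa)$ reached by mutating along whole $H$-orbits \cite[\S4.4]{FWZ}. The cluster of such a seed is $H$-invariant, and hence so is its unitary vector. It therefore suffices to choose $G_\bfm$ symmetric whenever $\bfm$ is $H$-invariant.

The map $\tau$ commutes with $H$. So in the proof of Proposition~\ref{prop:detect} the entry $1$ appears at a whole orbit of leaves, and we may delete all of these before applying $\tau$ again. The graph of Lemma~\ref{lem:base} is symmetric, and splitting edges along an orbit preserves symmetry.

It remains to draw $C$ symmetrically. Going inward, first slide each $\sigma_2$ and the $\sigma_1$ after it into the preceding sector. The $j$-th sector now contains the $j$-th segment, and we perform \eqref{eq:padding} there. Finally, slide the leading $\sigma_2$ of each new segment into the preceding sector, and the $\sigma_1$ after it onto the ray. All three rays then see the same pattern, and the picture in the $j$-th sector depends only on $a_j$.
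\end{proof}

\end{document}
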